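# Flat quaternionic manifolds via Euler's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pantilie proved that a complex quaternionic manifold develops into the Grassmannian $\mathrm{Gr}_2(n+2)$ if and only if one of its fundamental monopoles is flat. We give a short elementary proof. A flat monopole gives a coframe of weight one on the cone over twistor space. A count of weights shows that this coframe is closed, and Euler's identity integrates it to homogeneous coordinates. The same count shows that these coordinates are unique up to a linear change. It also gives a direct construction of the Levi-Civita connection of a quaternionic-Kähler manifold from its twistor space.

## 1. Introduction

We work in the holomorphic category, and manifolds are connected. As in [P1], a *quaternionic manifold* $M$ of dimension $2n$, with *twistor space* $Z$ of dimension $n+1$, is given by a diagram
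$$Z\xleftarrow{\ \psi\ }Y\xrightarrow{\ \pi\ }M .$$
Here $\pi$ is a $\mathbb P^1$-bundle and $\psi$ is a surjective submersion. Each fibre $Y_x$ is embedded by $\psi$ as a *twistor sphere* $t_x$, with normal bundle $N_x\cong\mathcal O(1)^n$. The Kodaira map $T_xM\to H^0(t_x,N_x)$ induced by $d\psi$ is an isomorphism. The flat model is the Grassmannian $\mathrm{Gr}_2(n+2)$ of lines in $\mathbb P^{n+1}$.

A line bundle $\mathcal L$ on $Z$ that is nontrivial on a twistor sphere determines a connection over $M$, the *fundamental monopole*, whose definition is recalled in §2. The main theorem of [P1] is the following.

**Theorem A** ([P1, Theorem 3.1]). *The following are equivalent.*

**(i)** *There is a line bundle $\mathcal L$ on $Z$, nontrivial on some twistor sphere, whose fundamental monopole is flat.*

**(ii)** *There is a twistorial local biholomorphism from a covering space of $M$ to $\mathrm{Gr}_2(n+2)$.*

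### Earlier proofs

Flatness of quaternionic structures was studied through curvature by Salamon [Sa] and by Bailey and Eastwood [BE]. I know of two routes to Theorem A.

Pantilie's proof first equips an auxiliary frame bundle with a hypercomplex structure and identifies its Atiyah bundle with a direct image [P1, 1.4–1.9]. This yields a rank two subbundle of the monopole bundle, hence a section of a flat Grassmann bundle, hence the developing map. A second map, defined on twistor space, is then differentiated using the $\rho$-connections of [P2].

The other route uses local twistors. For the standard line bundle, the monopole is the local twistor connection [La, Theorem 3.3]; see [Le1] for dimension four. Lam [La, §3] then constructs the local developing map, again from a section of a flat Grassmann bundle. This route rests on the spinor connections of [BE].

### What is new

The contribution of this note is the proof. Both the local and the global parts of Theorem A follow from the Lemma in §3, which uses only Cartan's formula and the vanishing of functions of weight $-1$. The proof needs no auxiliary hypercomplex manifold, Grassmann bundle, $\rho$-connection or spinor calculus. It uses no result of [P1] or [P2].

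Our local map to $\mathbb P^{n+1}$ is the same as Pantilie's; we show that it is unique up to a projective transformation. The Lemma also justifies a step that is only asserted in [P1] (see the Remark in §3).

The vanishing of sections of negative bundles is a standard device in twistor theory. It is applied to curvature in [P2, Corollary 3.2], for instance. The Lemma concerns line bundles with trivial first jet bundle, which were studied on compact manifolds in [So, DS].

Section 4, which is not needed for Theorem A, applies the same count of weights to the quaternionic-Kähler theorem of [P1].

## 2. Definitions

This section explains the terms in Theorem A and includes the standard verifications. Put $D=\ker d\psi$.

**Twistorial maps.** A local biholomorphism $\varphi:M\to\mathrm{Gr}_2(n+2)$ is *twistorial* if it lifts to the sphere bundles, preserving their foliations. Explicitly, there is a submersion $\Psi:Y\to\mathbb P^{n+1}$, constant along $D$, that maps each $Y_x$ isomorphically onto the line $\varphi(x)$. A covering space of $M$ carries the pulled-back sphere bundle and foliation.

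**Descent.** Suppose that a map, or a section of a bundle pulled back from $Z$, is defined near $Y_x$ and is constant along $D$. Then, near $Y_x$, it is pulled back from a neighbourhood of $t_x$.

Indeed, as $\psi$ is a submersion, its germ at each $y\in Y_x$ comes from a unique germ at $\psi(y)$. As $\psi$ embeds $Y_x$, these germs form a section of a sheaf over $t_x$. A section of a sheaf over a compact subset of a manifold extends to a neighbourhood [Go, II.3.3].

**The Ward transform** [W1]. Let $W$ be a vector bundle on $Z$ that is trivial on every twistor sphere. Then $\psi^*W=\pi^*W_M$, where $W_M$ has fibres $H^0(t_x,W)$. On $Y_x$ there is an exact sequence
$$0\to N_x^*\to T_x^*M\otimes\mathcal O\to D^*|_{Y_x}\to0 .$$
Since $N_x^*\cong\mathcal O(-1)^n$ has no cohomology, $\pi_*D^*=T^*M$. Differentiation along $D$ is an operator $\psi^*W\to D^*\otimes\psi^*W$, so its direct image is a connection on $W_M$. This connection is the *Ward transform* of $W$.

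The construction commutes with duals and tensor products. By definition and descent, parallel sections near $x$ are the same as sections of $W$ near $t_x$. So the connection is flat near $x$ exactly when $W$ is trivial near $t_x$.

**Weights.** For a line bundle $L$ on a manifold $X$, let $\hat X=L^*\setminus0$. Let $E$ be the Euler vector field, which generates the $\mathbb C^*$-action on $\hat X$. A function or form $\alpha$ on $\hat X$ has *weight* $w$ if each $c\in\mathbb C^*$ pulls it back to $c^w\alpha$. Cartan's formula then gives Euler's identity
$$w\,\alpha=\iota_E\,d\alpha+d\,\iota_E\alpha. \tag{1}$$
Functions of weight $w$ are the sections of $L^w$. One-forms of weight $1$ are the sections of the bundle
$$J=L\otimes(T\hat X/\mathbb C^*)^* ,$$
which is the first jet bundle of $L$.

**Roots.** Let $\mathcal L$ have degree $k\ne0$ on one twistor sphere, and hence on all of them. On a tubular neighbourhood $X$ of $t_x$ there is a line bundle $L$ with $L^k\cong\mathcal L$, and it is unique up to isomorphism. Indeed, $X$ retracts onto $t_x$. So the obstruction $c_1(\mathcal L)\bmod k$ vanishes, and so does the ambiguity $H^1(X,\mathbb Z/k)$. The root $L$ has degree $1$.

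**The fundamental monopole.** With this choice of $L$, the part of $\hat X$ over $t_x$ is $\mathbb C^2\setminus0$. Restricting one-forms to it gives an exact sequence
$$0\to N_x^*\otimes L\to J|_{t_x}\to\mathcal O^2\to0 ,$$
where $\mathcal O^2$ is framed by the differentials of the two linear coordinates. Since $N_x^*\otimes L\cong\mathcal O^n$ and $H^1(\mathbb P^1,\mathcal O)=0$, the bundle $J$ is trivial on $t_x$. The same holds on nearby spheres.

The *fundamental monopole* of $\mathcal L$ [P1, Definition 2.3] is the Ward transform of
$$J^*=L^{-1}\otimes\bigl(T(\mathcal L\setminus0)/\mathbb C^*\bigr).$$
It is defined locally on $M$, up to isomorphism. What we use is the following restatement of its flatness.

> $(\ast)$ The monopole is flat near $x$ if and only if, for some neighbourhood $X$ of $t_x$, the cone $\hat X$ has a coframe consisting of one-forms of weight $1$.

## 3. Proof of Theorem A

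**Lemma.** *Let $L$ be a line bundle on an $m$-dimensional manifold $X$ with $H^0(X,L^{-1})=0$. Let $\eta^0,\dots,\eta^m$ be a coframe of weight $1$ on $\hat X$, and put $f^i=\eta^i(E)$. Then:*

**(a)** *the map $h=[f^0:\dots:f^m]$ is a local biholomorphism $X\to\mathbb P^m$, and $h^*\mathcal O(1)\cong L$;*

**(b)** *the functions $f^0,\dots,f^m$ form a basis of $H^0(X,L)$.*

*Proof.* (a) Write $d\eta^i=\sum_{j<l}c^i_{jl}\,\eta^j\wedge\eta^l$. The coefficients have weight $-1$, so they vanish. By (1), $\eta^i=df^i$.

Thus $f:\hat X\to\mathbb C^{m+1}$ is a $\mathbb C^*$-equivariant local biholomorphism. It omits $0$, because $E$ vanishes nowhere. Dividing by $\mathbb C^*$ gives (a).

(b) Let $s$ be a function of weight $1$. Write $ds=\sum a_i\eta^i$ and $da_i=\sum b_{ij}\eta^j$. The $b_{ij}$ have weight $-1$, so they vanish, and the $a_i$ are constants. By (1), $s=ds(E)=\sum a_if^i$. The $f^i$ are linearly independent because their differentials are. ∎

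The hypothesis $H^0(X,L^{-1})=0$ holds whenever $X$ is a connected neighbourhood of a twistor sphere on which $L$ has degree $1$. Indeed, a section of $L^{-1}$ vanishes on all nearby spheres, and these cover an open set because $\psi$ is a submersion.

Define a *chart at $x$* to be a local biholomorphism $h$, from a neighbourhood of $t_x$ to $\mathbb P^{n+1}$, such that $h^*\mathcal O(1)$ has degree $1$ on $t_x$. For any chart, the bundle $L=h^*\mathcal O(1)$ and the homogeneous coordinates $f^i$ of $h$ satisfy
$$L^{n+2}\cong\det TZ,\qquad df^0,\dots,df^{n+1}\ \text{ is a coframe of weight }1, \tag{2}$$
since both statements hold on $\mathbb P^{n+1}$. We show that (i) and (ii) are each equivalent to

**(iii)** *There is a chart at every point of $M$.*

**(i) ⇒ (iii).** Combine $(\ast)$ with part (a) of the Lemma.

**(iii) ⇒ (i).** Take $\mathcal L=\det TZ$, which has degree $n+2$. Its monopole is flat by (2) and $(\ast)$.

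**(ii) ⇒ (iii).** Choose a local section of the covering near $x$. The submersion $\Psi$ is then defined near $Y_x$, and by descent $\Psi=h\circ\psi$. The map $h$ is a submersion between manifolds of equal dimension, and it maps $t_x$ isomorphically onto a line. So it is a chart.

**(iii) ⇒ (ii).** A chart $h$ at $x$ has degree $1$ on each nearby sphere $t_{x'}$, so it maps $t_{x'}$ isomorphically onto a line $\varphi_h(x')$. Moreover, $dh$ identifies the normal bundles of these two curves. Under the Kodaira isomorphisms, $d\varphi_h$ is the induced isomorphism between their spaces of sections. Hence $\varphi_h$ is a local biholomorphism to $\mathrm{Gr}_2(n+2)$. It is twistorial, with $\Psi=h\circ\psi$.

Let $h'$ be another chart at $x$. By (2) and the uniqueness of roots, $h^*\mathcal O(1)\cong h'^*\mathcal O(1)$ on a tubular neighbourhood of $t_x$. By (2) and part (b) of the Lemma, the homogeneous coordinates of $h$ and of $h'$ are two bases of the same vector space. So $h'=A\circ h$ near $t_x$, for a unique $A\in\mathrm{PGL}_{n+2}(\mathbb C)$.

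We finish by the usual analytic continuation. Consider the space of pairs $(x,h)$, where $h$ is the germ along $t_x$ of a chart at $x$. Over a small neighbourhood $U$ of $x$, this space is the disjoint union of the sheets
$$\{(x',A\circ h):x'\in U\},\qquad A\in\mathrm{PGL}_{n+2}(\mathbb C).$$
Any connected component $\widetilde M$ is therefore a covering space of $M$. On each sheet, the maps
$$\varphi(x,h)=h(t_x),\qquad \Psi\bigl((x,h),y\bigr)=h(\psi(y))\quad(y\in Y_x)$$
are those constructed above. So $\varphi:\widetilde M\to\mathrm{Gr}_2(n+2)$ is a twistorial local biholomorphism. This proves Theorem A. ∎

**Remark.** The equation $df^i=\eta^i$ is the identity $\nabla\mathbf 1=\mathrm{Id}$ in Pantilie's proof, where it is inferred from the existence of the trivialisation. Some further input is needed for that inference. For example, take the trivial line bundle on a complex torus, with fibre coordinate $u$. The coframe $du,\ u\,dz^1,\dots,u\,dz^m$ has weight $1$, but the resulting map $h$ is constant. The vanishing of $H^0(X,L^{-1})$ is the input that excludes this.

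## 4. The quaternionic-Kähler theorem

A contact structure on $Z$ transverse to the twistor spheres makes $M$ quaternionic-Kähler. This is due to Ward [W2] in dimension four and to LeBrun [Le2] in general; see also [BE]. Merkulov [Me] obtains a torsion-free connection from any transverse distribution, using infinitesimal neighbourhoods. Pantilie [P1, Theorem 3.3] describes the Levi-Civita connection as a tensor product. He deduces that it is torsion free from the Obata connection of the hypercomplex frame bundle.

We obtain the vanishing of the torsion from the same count of weights as in §3. As in the construction in [P1, Theorem 3.4], the distribution may be degenerate.

Let $\mathscr H\subset TZ$ be a corank one distribution transverse to the twistor spheres. Then $TZ/\mathscr H$ has degree $2$. Working locally on $M$, let $L$ be its square root. Transversality identifies $\mathscr H|_{t_x}$ with $N_x$, so
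$$TM=H\otimes F,\qquad H_x=H^0(t_x,L),\qquad F_x=H^0(t_x,L^{-1}\otimes\mathscr H).$$
Let $\nabla^F$ be the Ward transform of $L^{-1}\otimes\mathscr H$. The Levi form $\Lambda^2\mathscr H\to TZ/\mathscr H=L^2$ is a skew form on $L^{-1}\otimes\mathscr H$. It therefore gives a $\nabla^F$-parallel skew form $\omega$ on $F$.

**Theorem B.** *The distribution $\mathscr H$ determines a symplectic form $\varepsilon$ on $H$ and a connection $\nabla^H$ preserving it, such that $\nabla=\nabla^H\otimes\nabla^F$ is torsion free. The symmetric form $g=\varepsilon\otimes\omega$ is parallel, and both $g$ and $\nabla$ are globally defined on $M$. If $\mathscr H$ is contact, then $g$ is a metric whose Levi-Civita connection is $\nabla$, so it is quaternionic-Kähler in the sense of [P1].*

*Proof.* Put $\hat Y=\psi^*L^*\setminus0$. A frame $\lambda_0,\lambda_1$ of $H$ consists of two functions of weight $1$ on $\hat Y$. They identify $\hat Y$ with $H^*\setminus0=M\times(\mathbb C^2\setminus0)$. Let $K$ be the kernel of the differential of $\hat Y\to\hat Z$. It has rank $n$ and projects isomorphically onto $D$.

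*The connection on $H$.* The projection $TZ\to L^2$ is a one-form $\theta$ of weight $2$ on $\hat Z$ with $\theta(E)=0$. Pull it back to $\hat Y$. By transversality, its restriction to each $\mathbb C^2\setminus0$ is a nonzero multiple of $\lambda_0\,d\lambda_1-\lambda_1\,d\lambda_0$. After rescaling the frame, we therefore have
$$\theta=\lambda_0\,d\lambda_1-\lambda_1\,d\lambda_0+\lambda_0^2\,\alpha+2\lambda_0\lambda_1\,\beta+\lambda_1^2\,\gamma ,$$
with one-forms $\alpha,\beta,\gamma$ on $M$. Define $\varepsilon$ by $\varepsilon(\lambda_0,\lambda_1)=1$.

Let $Q\subset T\hat Y$ be the $d\theta$-orthogonal complement of the fibres $\mathbb C^2\setminus0$. Contracting $d\theta$ with $\partial/\partial\lambda_0$ and $\partial/\partial\lambda_1$ shows that $Q$ is defined by
$$d\lambda_a=\sum_b\Gamma_{ab}\lambda_b,\qquad \Gamma=\begin{pmatrix}\beta&\gamma\\-\alpha&-\beta\end{pmatrix}. \tag{3}$$
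So $Q$ is the horizontal distribution on $H^*$ of the connection $\nabla^H\lambda_a=\sum_b\Gamma_{ab}\otimes\lambda_b$. This connection preserves $\varepsilon$ because $\Gamma$ is trace free.

We have $K\subset Q$, since $d\theta$ is pulled back from $\hat Z$. Also $\theta|_Q=0$, since $2\theta=\iota_Ed\theta$ by (1).

*The torsion.* Choose a frame $u_i$ of $F$, and write $\nabla^Fu_j=\sum_iC^i_j\otimes u_i$. Let $e^{ai}$ be the coframe on $M$ dual to $\lambda_a\otimes u_i$. On $\hat Y$ put
$$e^i=\sum_a\lambda_ae^{ai},\qquad \tau^i=de^i+\sum_jC^i_j\wedge e^j .$$

By the definition of the Kodaira map, the $e^i$ give the components of the projection of a tangent vector to $N_x$. Thus they vanish on $K$. Modulo $\theta$, they form the frame of the pulled-back bundle $L\otimes\mathscr H^*$ that is dual to the $u_i$.

In this bundle, differentiation along $v\in K$ is the operator $\iota_vd$, because both operators obey the Leibniz rule and kill forms pulled back from $\hat Z$. The definition of the Ward transform therefore reads
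$$\iota_v\,de^i\equiv-\sum_jC^i_j(v)\,e^j \pmod\theta .$$
Hence $\iota_v\tau^i$ vanishes on $Q$ for every $v\in K$.

The $n$ forms $e^i|_Q$ are independent, so their common kernel is $K$. It follows that
$$\tau^i|_Q=\sum_{j<l}c^i_{jl}\,e^j\wedge e^l|_Q .$$
The coefficients have weight $-1$, so they vanish. On the other hand, (3) gives
$$\tau^i|_Q=\sum_a\lambda_a\Bigl(de^{ai}+\sum_b\Gamma_{ba}\wedge e^{bi}+\sum_jC^i_j\wedge e^{aj}\Bigr).$$
The expressions in parentheses are the torsion forms of $\nabla$. Since $Q$ projects isomorphically onto $TM$, they are all zero.

*Conclusion.* The forms $\varepsilon$ and $\omega$ are skew and parallel, so $g$ is symmetric and parallel. The construction depends only on the square root $L$ of $TZ/\mathscr H$. Any two square roots are isomorphic near each sphere, so the local pairs $(g,\nabla)$ agree on overlaps. Finally, $g$ is nondegenerate exactly when the Levi form is, that is, when $\mathscr H$ is contact. ∎

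## References

[BE] T. N. Bailey and M. G. Eastwood, *Complex paraconformal manifolds: their differential geometry and twistor theory*, Forum Math. 3 (1991), 61–103.

[DS] S. Di Rocco and A. J. Sommese, *Line bundles for which a projectivized jet bundle is a product*, Proc. Amer. Math. Soc. 129 (2001), 1659–1663.

[Go] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, Paris, 1958.

[La] M. Lam, *On the twistor theory of almost-Grassmannian manifolds*, arXiv:2304.07912.

[Le1] C. LeBrun, *Thickenings and gauge fields*, Class. Quantum Grav. 3 (1986), 1039–1059.

[Le2] C. LeBrun, *Quaternionic-Kähler manifolds and conformal geometry*, Math. Ann. 284 (1989), 353–376.

[Me] S. A. Merkulov, *Geometry of Kodaira moduli spaces*, arXiv:dg-ga/9503012.

[P1] R. Pantilie, *On tame $\rho$-quaternionic manifolds*, arXiv:1901.05072.

[P2] R. Pantilie, *Projective structures and $\rho$-connections*, arXiv:1603.01711.

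[Sa] S. M. Salamon, *Differential geometry of quaternionic manifolds*, Ann. Sci. École Norm. Sup. (4) 19 (1986), 31–55.

[So] A. J. Sommese, *Compact complex manifolds possessing a line bundle with a trivial jet bundle*, Abh. Math. Sem. Univ. Hamburg 47 (1978), 79–91.

[W1] R. S. Ward, *On self-dual gauge fields*, Phys. Lett. A 61 (1977), 81–82.

[W2] R. S. Ward, *Self-dual space-times with cosmological constant*, Comm. Math. Phys. 78 (1980), 1–17.
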